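\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}{\vrule width6pt height6pt depth0pt}\par}

\begin{document}

\title{\textbf{A short proof of the optimal fourth moment theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nourdin and Peccati (2015) showed that the total variation distance between a normalised element of a fixed Wiener chaos and a standard Gaussian variable is comparable to the larger of its third and fourth cumulants, in absolute value. We give a short and self-contained proof. The upper bound comes from one interpolation identity, applied twice. It holds with polynomial weights, and the lower bound then follows from the Cauchy--Schwarz inequality. As an application, we obtain a non-uniform Berry--Esseen bound at the optimal rate.
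\end{abstract}

\section{Introduction and main result}

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$, let $C_0,C_1,\ldots$ be its Wiener chaoses, and let $N\sim\mathscr{N}(0,1)$. For $F\in C_q$ with $E[F^2]=1$, put
\[
\M(F)=\max\big\{|E[F^3]|,\,|E[F^4]-3|\big\}.
\]
This note gives a simple proof of the following result of Nourdin and Peccati.

\begin{thm}[Optimal fourth moment theorem \cite{NP15}]\label{t:np}
Let $q\geq2$, and let $F_n\in C_q$, $n\geq 1$, satisfy $E[F_n^2]=1$. The sequence $F_n$ converges in law to $N$ if and only if $E[F_n^4]\to3$. When this happens, $E[F_n^3]\to0$, and there are constants $0<c<C<\infty$ such that
\begin{equation}\label{e:np}
c\,\M(F_n)\leq d_{TV}(F_n,N)\leq C\,\M(F_n)\quad\mbox{for all } n\geq 1.
\end{equation}
\end{thm}

Here $d_{TV}(F,N)=\sup_A|P[F\in A]-P[N\in A]|$, where $A$ ranges over the Borel subsets of $\R$. We will also use weighted versions of this distance. Let $\nu_F$ be the law of $F$ minus the law of $N$, let $|\nu_F|$ be the variation of this signed measure, and set
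\[
V_m(F)=\int_\R(1+|x|)^m\,|\nu_F|(dx),\qquad m=0,1,2,\ldots
\]
In particular, $V_0(F)=2\,d_{TV}(F,N)$.

\medskip

The equivalence in Theorem \ref{t:np} is due to Nualart and Peccati \cite{NuPe}, and a bound of order $\sqrt{E[F_n^4]-3}$ was found in \cite{NP09}. The rate $\M(F_n)$ was identified, for smooth test functions, by Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP}. The proof of \eqref{e:np} in \cite{NP15} rests on the estimates of \cite[Proposition 4.3]{BBNP} for the iterated Gamma operators $\Gamma_2,\Gamma_3,\Gamma_4$, which require a detailed study of contractions. The same rate has since been established for Sobolev norms of densities, by Ebina, Nourdin and Peccati \cite{ENP} and, for vectors, by Chen, Chen and Liu \cite{CCL}.

The closest work to ours is that of Mansanarez, Poly and Swan \cite{MPS} (see \cite{Man} for an extension to sums of chaoses). They avoid contractions altogether. Combining Stein's method with the inversion of polynomials in the one-dimensional Ornstein--Uhlenbeck generator, they construct Edgeworth expansions of all orders, and they recover Theorem \ref{t:np} from the expansions of orders one and two.

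\medskip

In \cite{NP15,ENP,CCL,MPS}, the lower bound is the more demanding half: it is read off an expansion that goes one order beyond what the upper bound needs. Our main observation is that this second expansion can be dropped. Once polynomial weights are allowed, the upper bound implies the lower bound.

\begin{thm}[Weighted optimal fourth moment theorem]\label{t:main}
For all integers $q\geq2$ and $m\geq0$ there is a finite constant $K_{q,m}>0$ such that every $F\in C_q$ with $E[F^2]=1$ satisfies
\begin{equation}\label{e:upper}
V_m(F)\leq K_{q,m}\,\M(F).
\end{equation}
Moreover,
\begin{equation}\label{e:two}
\frac{1}{2K_{q,8}}\,\M(F)\leq d_{TV}(F,N)\leq\frac{K_{q,0}}{2}\,\M(F).
\end{equation}
\end{thm}

The lower bound in \eqref{e:two} comes from the inequalities $\M\leq V_4\leq\sqrt{V_0V_8}$. This is the device by which Littlewood \cite{Lit} obtained the $L^1$ Khintchine inequality from a bound on a higher moment; we have not seen it used for the present problem.

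For the upper bound, the idea of comparing the finite chaos expansion of $\|DF\|_\HH^2$ with the spectrum of the one-dimensional generator is already in \cite{MPS}, and builds on the spectral approach of Ledoux \cite{Led} and of Azmoodeh, Campese and Poly \cite{ACP}. We carry it out one chaos component at a time, along the semigroup that Barbour \cite{Bar} and G\"otze \cite{Got} introduced into Stein's method. The argument then reduces to computing one derivative (Proposition \ref{p:key}), and no polynomial in the generator has to be inverted. From Gaussian analysis we use only the three textbook facts stated in Section \ref{ss:chaos}.

\medskip

Section \ref{s:pre} fixes the notation and proves two short lemmas. Theorem \ref{t:main} is proved in Section \ref{s:proof}, where Theorem \ref{t:np} is also deduced. Section \ref{s:app} contains an application to the Kolmogorov and Wasserstein distances.

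\section{Notation and preliminaries}\label{s:pre}

\subsection{Cumulants and weights}

From now on, $q\geq2$ and $F\in C_q$ has unit variance. Its third and fourth cumulants are
\begin{equation}\label{e:cum}
\kappa_3=E[F^3]=\int_\R x^3\,\nu_F(dx),\qquad \kappa_4=E[F^4]-3=\int_\R x^4\,\nu_F(dx).
\end{equation}
Write $w_m(x)=(1+|x|)^m$, and let $\PP$ be the class of smooth functions on $\R$ which, together with all their derivatives, grow at most polynomially. Since $\PP$ contains $C_c^\infty(\R)$, the usual dual description of the variation of a measure gives
\begin{equation}\label{e:dual}
V_m(F)=\sup\big\{|E[g(F)]-E[g(N)]| \,:\, g\in\PP,\ |g|\leq w_m\big\}.
\end{equation}

\subsection{The Ornstein--Uhlenbeck semigroup on the line}

For $g\in\PP$ and $t\geq0$, let $g_t(x)=E[g(\xi_{t,x})]$, where $\xi_{t,x}=e^{-t}x+\sqrt{1-e^{-2t}}\,N$. Then $g_0=g$, $g_t\in\PP$ and
\begin{equation}\label{e:heat}
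\partial_tg_t(x)=g_t''(x)-xg_t'(x).
\end{equation}
Differentiating under the expectation, and then integrating by parts in $N$, we get for $t>0$
\begin{equation}\label{e:der}
g_t^{(k)}(x)=e^{-kt}E[g^{(k)}(\xi_{t,x})]=(e^{2t}-1)^{-k/2}E[H_k(N)g(\xi_{t,x})],
\end{equation}
where $H_k$ is the $k$th Hermite polynomial ($H_0=1$, $H_1=x$, $H_2=x^2-1$). The first equality shows that
\begin{equation}\label{e:decay}
\mbox{$e^{kt}|g_t^{(k)}(x)|$ is bounded by a polynomial in $x$ that does not depend on $t$,}
\end{equation}
and that $g_t(0)\to E[g(N)]$ and $e^tg_t'(0)\to E[g'(N)]$ as $t\to\infty$. By \eqref{e:decay}, for each $\lambda\in[0,2)$ the formula
\[
T_\lambda g=\int_0^\infty e^{\lambda t}g_t''\,dt
\]
defines a linear map of $\PP$ into itself. It admits a bound that involves no derivative of $g$.

\begin{lemma}\label{l:T}
Let $\lambda\in[0,2)$. If $g\in\PP$ and $|g|\leq w_m$, then $|T_\lambda g|\leq K w_{m+1}$, where $K$ depends only on $\lambda$ and $m$.
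\end{lemma}
{\it Proof}. Since $w_m(\xi_{t,x})\leq w_m(x)w_m(N)$, the last expression in \eqref{e:der} gives
\[
|g_t^{(k)}|\leq E[w_{m+2}(N)]\,(e^{2t}-1)^{-k/2}\,w_m,\qquad k=0,1,2.
\]
The case $k=2$ bounds $\int_1^\infty e^{\lambda t}g_t''\,dt$, because $\lambda<2$. For the remaining part, \eqref{e:heat} yields
\[
\int_0^1e^{\lambda t}g_t''(x)\,dt=e^\lambda g_1(x)-g(x)+\int_0^1e^{\lambda t}\big(xg_t'(x)-\lambda g_t(x)\big)\,dt.
\]
The cases $k=0,1$ bound the right-hand side, because $(e^{2t}-1)^{-1/2}$ is integrable on $(0,1)$.\qed

\subsection{Three facts from Gaussian analysis}\label{ss:chaos}

Let $D$ be the Malliavin derivative, $L$ the Ornstein--Uhlenbeck generator of $X$, and $\|\cdot\|_r$ the norm of $L^r(P)$. The following facts can be found in \cite[Chapter 2]{NPbook} and \cite[Chapter 1]{Nua}.
\begin{itemize}
\item[(a)] ({\it Chaos decomposition}) The spaces $C_0=\R,C_1,C_2,\ldots$ are mutually orthogonal. The operator $L$ is self-adjoint, and $LZ=-pZ$ for $Z\in C_p$. If $F\in C_q$, then $F^2\in C_0\oplus\cdots\oplus C_{2q}$.
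\item[(b)] ({\it Chain rule}) If $F\in C_q$ and $h\in\PP$, then $h(F)$ belongs to the domain of $L$, and $L[h(F)]=h'(F)LF+h''(F)\|DF\|_\HH^2$.
\item[(c)] ({\it Hypercontractivity}) If $Z\in C_p$ and $r\geq2$, then $\|Z\|_r\leq(r-1)^{p/2}\|Z\|_2$.
\end{itemize}

\subsection{Some useful identities}

Put $Y=\frac1q\|DF\|_\HH^2-1$. As $LF=-qF$, the chain rule reads
\begin{equation}\label{e:chain}
\frac1qL[h(F)]=h''(F)-Fh'(F)+h''(F)Y,\qquad h\in\PP.
\end{equation}
Multiply by $Z\in C_p$ and take expectations. By (a), the left-hand side becomes $-\frac pqE[h(F)Z]$, so
\begin{equation}\label{e:ibp}
E\Big[\Big(h''(F)-Fh'(F)+\frac pq\,h(F)\Big)Z\Big]=-E[h''(F)YZ].
\end{equation}
The next lemma is classical (see \cite[Chapter 5]{NPbook}); the proof below is that of \cite{ACP}.

\begin{lemma}\label{l:Y}
One has $Y=\sum_{p=1}^{2q-1}Y_p$ with $Y_p\in C_p$. Furthermore, $E[FY]=\kappa_3/2$ and $E[Y^2]\leq\kappa_4/3$.
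\end{lemma}
{\it Proof}. Write $F^2-1=\sum_{p=1}^{2q}W_p$ with $W_p\in C_p$. With $h(x)=x^2$, \eqref{e:chain} gives
\[
Y=F^2-1+\frac1{2q}L[F^2]=\sum_{p=1}^{2q-1}\Big(1-\frac p{2q}\Big)W_p.
\]
Hence $E[FY]=\frac12E[FW_q]=\frac12E[F^3]$. Since the coefficients $1-\frac p{2q}$ lie in $[0,1]$, we also have $E[Y^2]\leq E[(F^2-1)Y]=E[F^2Y]$. Finally, \eqref{e:ibp} with $h(x)=x^4$, $p=0$ and $Z=1$ reads $12-4E[F^4]=-12E[F^2Y]$, that is, $E[F^2Y]=\kappa_4/3$.\qed

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We begin with the interpolation identity. It applies to chaoses of order less than $2q$, and by Lemma \ref{l:Y} these are the only ones that occur in $Y$.

\begin{prop}\label{p:key}
Let $0\leq p<2q$, $Z\in C_p$ and $g\in\PP$. Then
\begin{equation}\label{e:key}
E[g(F)Z]=E[g(N)]\,E[Z]+E[g'(N)]\,E[FZ]+E\big[(T_{p/q}\,g)(F)\,YZ\big].
\end{equation}
\end{prop}
{\it Proof}. Set $\lambda=p/q<2$ and $\Psi(t)=e^{\lambda t}E[g_t(F)Z]$. The variables $F,Y,Z$ have moments of all orders, so \eqref{e:decay} justifies all the exchanges of limits below. By \eqref{e:heat} and \eqref{e:ibp},
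\[
\Psi'(t)=e^{\lambda t}E\big[\big(g_t''(F)-Fg_t'(F)+\lambda g_t(F)\big)Z\big]=-e^{\lambda t}E[g_t''(F)YZ].
\]
Taylor's formula for $g_t$ at $0$, together with \eqref{e:decay} for $k=2$, gives
\[
\Psi(t)=e^{\lambda t}g_t(0)\,E[Z]+e^{\lambda t}g_t'(0)\,E[FZ]+O(e^{(\lambda-2)t}).
\]
By orthogonality, $E[Z]=0$ unless $\lambda=0$, and $E[FZ]=0$ unless $\lambda=1$. Therefore $\Psi(t)$ tends to $\Psi(\infty)=E[g(N)]E[Z]+E[g'(N)]E[FZ]$, and \eqref{e:key} is the equality $\Psi(0)=\Psi(\infty)-\int_0^\infty\Psi'(t)\,dt$.\qed

\medskip

\noindent({\it Upper bound}) Here $K$ denotes constants that depend only on $q$ and $m$. Take $g\in\PP$ with $|g|\leq w_m$, and set $u=T_0g$ and $u_p=T_{p/q}\,u$ for $1\leq p<2q$. By Lemma \ref{l:T}, $|u|\leq Kw_{m+1}$ and $|u_p|\leq Kw_{m+2}$. Apply \eqref{e:key} first to $g$ with $Z=1$, and then to $u$ with $Z=Y_p$:
\[
E[g(F)]-E[g(N)]=\sum_{p=1}^{2q-1}E[u(F)Y_p]=E[u'(N)]\,E[FY]+\sum_{p=1}^{2q-1}E[u_p(F)YY_p].
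\]
The first term on the right equals $\frac12E[Nu(N)]\,\kappa_3$, so its absolute value is at most $K|\kappa_3|$. For the other terms, H\"older's inequality, (c) and Lemma \ref{l:Y} give
\[
\big|E[u_p(F)YY_p]\big|\leq K\|w_{m+2}(F)\|_4\,\|Y\|_2\,\|Y_p\|_4\leq K\|Y\|_2\,\|Y_p\|_2\leq K\,E[Y^2]\leq K\kappa_4.
\]
In view of \eqref{e:dual}, this proves \eqref{e:upper}. The case $m=0$ is the upper bound in \eqref{e:two}.

\medskip

\noindent({\it Lower bound}) By \eqref{e:cum}, the Cauchy--Schwarz inequality in $L^2(|\nu_F|)$, and \eqref{e:upper} with $m=8$,
\[
\M(F)^2\leq V_4(F)^2\leq V_0(F)\,V_8(F)\leq 2\,d_{TV}(F,N)\,K_{q,8}\,\M(F).
\]
Dividing by $\M(F)$ (there is nothing to prove if it vanishes) completes the proof of Theorem \ref{t:main}.\qed

\medskip

\noindent({\it Deduction of Theorem \ref{t:np}}) The estimate \eqref{e:np} is contained in \eqref{e:two}, with constants that depend only on $q$. If $F_n$ converges in law to $N$, then $E[F_n^3]\to0$ and $E[F_n^4]\to3$, because $\sup_nE[F_n^6]<\infty$ by (c). Conversely, Lemma \ref{l:Y} gives $|\kappa_3|\leq2\|Y\|_2\leq2\sqrt{\kappa_4/3}$. Thus $E[F_n^4]\to3$ forces $\M(F_n)\to0$, and then $d_{TV}(F_n,N)\to0$ by \eqref{e:two}.\qed

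\section{Application to the Kolmogorov and Wasserstein distances}\label{s:app}

The weights in \eqref{e:upper} also control the tails. Let $\Delta(x)=P[F\leq x]-P[N\leq x]$, so that the Kolmogorov and $1$-Wasserstein distances are
\[
d_{Kol}(F,N)=\sup_{x\in\R}|\Delta(x)|,\qquad d_W(F,N)=\int_\R|\Delta(x)|\,dx.
\]
For sequences converging to $N$ and all large $n$, the second assertion below was obtained from density estimates in \cite[Corollary 1.2]{CCL}.

\begin{prop}
Let $q\geq2$, and let $F\in C_q$ satisfy $E[F^2]=1$.
\begin{enumerate}
\item For every integer $m\geq0$ and every $x\in\R$,
\[
\big|P[F\leq x]-P[N\leq x]\big|\leq\frac{K_{q,m}\,\M(F)}{(1+|x|)^m}.
\]
\item Both $d_{Kol}(F,N)$ and $d_W(F,N)$ are bounded above and below by positive multiples of $\M(F)$, with constants that depend only on $q$.
\end{enumerate}
\end{prop}
{\it Proof}. We have $\Delta(x)=\nu_F((-\infty,x])=-\nu_F((x,\infty))$. Using the first expression for $x\leq0$ and the second for $x>0$, we get $w_m(x)|\Delta(x)|\leq V_m(F)$, and Point 1 follows from \eqref{e:upper}. The cases $m=0$ and $m=2$ give the upper bounds in Point 2.

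For the lower bounds, an integration by parts in \eqref{e:cum} shows that $\kappa_j=-j\int_\R x^{j-1}\Delta(x)\,dx$ for $j=3,4$. Hence $\M(F)\leq4\int_\R w_3|\Delta|\,dx$. By the Cauchy--Schwarz inequality, Point 1 with $m=10$, and the equality $\int_\R w_2^{-1}dx=2$,
\[
\M(F)^2\leq16\int_\R w_8|\Delta|\,dx\int_\R\frac{|\Delta|}{w_2}\,dx\leq32\,K_{q,10}\,\M(F)\,\min\big\{2\,d_{Kol}(F,N),\,d_W(F,N)\big\}.
\]
It remains to divide by $\M(F)$.\qed

\end{document}
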